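\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\veps}{\varepsilon}
\newcommand{\HFLh}{\widehat{\mathit{HFL}}}
\newcommand{\HFLm}{\mathit{HFL}^-}
\newcommand{\Hopf}{\mathrm{Hopf}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}
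\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spin}{Spin}

\title{Non-formal L-space links and the link surgery formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that the link Floer complex of an L-space link need not be formal. This answers a question of Chen, Zemke and Zhou. There are infinitely many counterexamples with $n$ components for each $n\ge 3$, and this range is optimal. The simplest is the Borromean rings. We also give an L-space link for which the spectral sequence of Gorsky and N\'emethi does not collapse. Finally, we show that for L-space links in L-spaces, the $H$-function of a $\Spin^c$ structure does not determine the link Floer homology. Our tools include the connected sum formula for link Floer complexes and the link surgery formula, as stated by Zemke.
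\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we study how much of the link Floer complex of an L-space link can be recovered from its homology. We work over $\bF=\Z/2$, and use the following definition (compare \cite{GN,Liu}):

\begin{define}
Let $L$ be a link with null-homologous components in an L-space $Y$. We call $L$ an \emph{L-space link} if there is an $N$ such that every integral surgery on $L$ with all framings at least $N$ is an L-space. Unless we say otherwise, $Y=S^3$.
\end{define}

The link Floer complex $\cC(L)$ of an $n$-component link \cite{OSLinks} is a free complex over
\[
R_n=\bF[U_1,V_1,\dots,U_n,V_n].
\]
When $L$ is an L-space link, its homology $M_L$ is encoded by an integer valued function $H_L$. Gorsky and N\'emethi \cite{GN} computed $H_L$ from the Alexander polynomials of $L$ and its sublinks.

\subsection{Formality}

We say that $L$ is \emph{formal} if $\cC(L)$ is homotopy equivalent to a free resolution of $M_L$. The Alexander polynomials of a formal L-space link therefore give a recipe for its entire complex.

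Formality is known in three cases. For L-space knots, it follows from Ozsv\'ath and Szab\'o's description of the complex as a staircase \cite{OSLens}. Borodzik, Liu and Zemke \cite{BLZ} proved it for plumbed L-space links, which include all algebraic links. Chen, Zemke and Zhou proved it for 2-component L-space links \cite[Theorem~1.2]{CZZ}, and made this the basis of their satellite formula. They asked whether every L-space link is formal \cite[Question~1.4]{CZZ}. We show that the answer is no.

\begin{thm}\label{thm:main}
Let $B$ denote the Borromean rings.
\begin{enumerate}
\item The L-space link $B$ is not formal. Neither is any L-space link obtained from $B$ by repeatedly replacing the first component with a $(p,r)$-cable, where $p\ge 2$ and $r\ge 1$.
\item For each $n\ge 3$, there are infinitely many $n$-component L-space links which are not formal.
\end{enumerate}
\end{thm}

For $B$ itself the failure is visible in a dimension count. The minimal free resolution of $M_B$ has $66$ generators, whereas $\HFLh(B)$ has dimension $64$.

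\subsection{The Gorsky--N\'emethi spectral sequence}

For any L-space link, Gorsky and N\'emethi \cite{GN} constructed a spectral sequence converging to $\HFLm(L)$, whose $E^2$ page is a lattice homology group determined by $H_L$. They proved that it collapses at $E^2$ for algebraic links. Gorsky and Hom \cite{GH} proved the same for L-space cable links of knots. To our knowledge, no example with a higher differential was known.

\begin{thm}\label{thm:GN}
Let $L$ be the 6-component link obtained by adding a positive meridian to each component of $B$. Then $L$ is an L-space link, and its Gorsky--N\'emethi spectral sequence does not collapse at $E^2$.
\end{thm}

\subsection{Links with the same $H$-function}

One might hope to replace the free resolution by some other complex built from the module $M_L$. No such construction can work for all L-space links in L-spaces:

\begin{thm}\label{thm:sameH}
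There is a 3-component L-space link $L$ in a Seifert fibered L-space $Y$, and an $\frs\in\Spin^c(Y)$, such that
\[
H_*(\cC(Y,L,\frs))\cong H_*(\cC(B))
\]
as relatively graded $R_3$-modules, while
\[
\dim\HFLh(Y,L,\frs)=66\qquad\text{and}\qquad \dim \HFLh(B)=64.
\]
\end{thm}

\begin{rem}
Theorem~\ref{thm:sameH} concerns a single $\Spin^c$ structure on a manifold other than $S^3$. We do not know whether two L-space links in $S^3$ with the same $H$-function can have different complexes.
\end{rem}

\subsection{Gluing along tori}

Zemke \cite{ZemBordered} recast the link surgery formula of Manolescu and Ozsv\'ath \cite{MO} as a bordered theory for manifolds with torus boundary. In his theory, gluing two link exteriors along a torus is a connected sum followed by a surgery, and both steps are tensor products. We use his statement of the surgery formula, and the connected sum formula for link Floer complexes, in two ways.

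Firstly, we fill two boundary tori of a link exterior. We show that formality of a cable of $B$ would force an inequality between the $\tau$-invariants of two knots in $S^3$. The inequality contradicts Hom's cabling formula \cite{Hom}. Secondly, we glue three Whitehead link exteriors to a Seifert fibered piece. The resulting tensor product is formal, and one of its summands has the same homology as $\cC(B)$.

\begin{rem}
The closest earlier observation is that the \emph{surgery} complex of $B$ has a non-trivial differential of length three, which reflects the triple cup product on $T^3$. See Lidman \cite{Lidman} and Gorsky, Lidman, Liu and Moore \cite{GLLM}. The surgery complex involves flip maps which are not part of $\cC(B)$, so this does not by itself decide formality. Note also that the $(p,r)$-cable of $B$ has triple linking number $\pm p$, and that Theorem~\ref{thm:main} allows $p$ to be even.
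\end{rem}

\section{Background on link Floer homology}

In this section, we fix notation and recall some standard facts.

\subsection{Link Floer complexes}

Let $L=K_1\cup\dots\cup K_n$ be an oriented link in $S^3$. The complex $\cC(L)$ is finitely generated and free over $R_n$. It has a Maslov grading $\gr$, and an Alexander grading $A=(A_1,\dots,A_n)$ with values in
\[
\bH(L)=\prod_{i=1}^n\left(\Z+\tfrac12\lk(K_i,L\setminus K_i)\right).
\]
The variable $U_i$ has $(\gr,A)=(-2,-e_i)$, and $V_i$ has $(\gr,A)=(0,e_i)$. The products $q_i=U_iV_i$ are chain homotopic to each other, and we write $q$ for their common action on homology. We set
\[
\HFLh(L)=H_*\big(\cC(L)/(U_1,V_1,\dots,U_n,V_n)\big),\qquad
\HFLm(L)=H_*\big(\cC(L)/(V_1,\dots,V_n)\big).
\]
Up to homotopy equivalence, we may take the generators of $\cC(L)$ to be a basis of $\HFLh(L)$. The complex of the mirror $mL$ is homotopy equivalent to $\cC(L)^\vee=\Hom_{R_n}(\cC(L),R_n)$, up to a shift of $\gr$.

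For a link with null-homologous components in a rational homology sphere $Y$, we write $\cC(Y,L,\frs)$ for the corresponding complex. We use only its relative gradings.

If $K\subset S^3$ is a knot, then $\tau(K)$ is the least Alexander grading of a homogeneous class in $H_*(\cC(K)/U)$ which is not $V$-torsion.

\begin{lem}\label{lem:tau}
Let $g\colon \cC(K)\to\cC(K')$ be a homogeneous $\bF[U,V]$-linear chain map between the complexes of two knots in $S^3$. Suppose that $g$ becomes a homotopy equivalence after inverting $U$, and also after inverting $V$. Then $\tau(K')\le\tau(K)$.
\end{lem}

\begin{proof}
After inverting $V$, the homology of each complex is $\bF[U,V^{\pm1}]$, and its generators have $\gr=0$. After inverting $U$, the homology is $\bF[U^{\pm1},V]$, and its generators have $\gr-2A=0$. Hence $g$ preserves both $\gr$ and $A$. The reduction of $g$ modulo $U$ is still a homotopy equivalence after inverting $V$. It therefore sends non-torsion classes to non-torsion classes.
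\end{proof}

\subsection{Free complexes}

Let $S$ be a graded polynomial ring, possibly with some variables inverted. By a \emph{free complex} we mean a differential graded $S$-module whose underlying graded module is free.

An acyclic free complex is contractible. Indeed, its module of cycles is a syzygy of arbitrarily high order, and $S$ has finite global dimension, so the cycles are projective. It follows that every free complex is homotopy equivalent to a semi-free one. We will use three consequences without further comment:
\begin{enumerate}
\item A quasi-isomorphism between free complexes is a homotopy equivalence.
\item A chain map out of a free complex lifts, up to homotopy, through any quasi-isomorphism.
\item If $C$ and $C'$ are free complexes and $H_*(C')$ is a free module, then $H_*(C\otimes_S C')\cong H_*(C)\otimes_S H_*(C')$.
\end{enumerate}

In particular, $L$ is formal if and only if there is a graded, $R_n$-linear quasi-isomorphism $\cC(L)\to M_L$. In this case,
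\begin{equation}\label{eq:formal-Tor}
\HFLh(L)\cong \Tor^{R_n}(M_L,\bF).
\end{equation}

\subsection{L-space links}\label{sec:Lspace}

We refer to \cite{GN,Liu,BG} for the following. Sublinks of L-space links are L-space links. A link $L\subset S^3$ is an L-space link if and only if $M_L=H_*(\cC(L))$ has no $\bF[q]$-torsion. The summand of $M_L$ in Alexander grading $s$ is then a copy of $\bF[q]$, whose generator has Maslov grading $-2H_L(s)$.

We will identify $M_L$ with a span of monomials:
\begin{equation}\label{eq:monomials}
M_L=\Span_{\bF}\{q^hT^s: s\in \bH(L),\ h\ge H_L(s)\},\qquad V_i=T_i,\quad U_i=qT_i^{-1}.
\end{equation}
Since this span is preserved by $U_i$ and $V_i$, we have
\begin{equation}\label{eq:steps}
H_L(s)-1\le H_L(s+e_i)\le H_L(s).
\end{equation}

Write $x^-=\max(0,-x)$. Suppose that all linking numbers of $L$ vanish, and let $s'$ be obtained by deleting the $i$-th coordinate of $s$. It is standard that
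\begin{equation}\label{eq:limits}
H_L(s)=H_{L\setminus K_i}(s')+s_i^-
\end{equation}
once $|s_i|$ exceeds a constant depending only on $L$. By Equation~\eqref{eq:steps}, $H_L(s)$ is non-increasing in $s_i$, and $H_L(s)+s_i$ is non-decreasing in $s_i$. Hence, for all $s$,
\begin{equation}\label{eq:lower}
H_L(s)\ge H_{L\setminus K_i}(s')+s_i^-.
\end{equation}

\begin{example}\label{ex:H}
The $n$-component unlink has $H(s)=\sum_i s_i^-$. Its module is
\[
\cO_n=R_n/(q_1+q_2,\dots,q_1+q_n).
\]
The Borromean rings $B$ and a suitably chosen mirror $W$ of the Whitehead link are L-space links \cite{Liu}. For both, the proper sublinks are unlinks and the Alexander polynomial is $\pm\prod_i(t_i^{1/2}-t_i^{-1/2})$. The formula of Gorsky and N\'emethi therefore gives
\[
H(s)=\sum_i s_i^-+\begin{cases}1&\text{if } s=0,\\ 0&\text{otherwise.}\end{cases}
\]
Compare \cite{GLLM}. Thus $M_W\subset \cO_2$ and $M_B\subset\cO_3$ are the ideals generated by all of the variables.
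\end{example}

\section{Connected sums and Dehn fillings}

In this section, we work out the connected sums and Dehn fillings that we need (compare \cite{ZemBordered}).

\subsection{The Hopf link}

The complex $\cC(\Hopf)$ of the positive Hopf link is dual to the one in \cite[Section~16]{ZemBordered}. It has four generators, with differential
\begin{equation}\label{eq:Hopf}
\partial a=U_2x+V_1y,\qquad \partial d=U_1x+V_2y,\qquad \partial x=\partial y=0.
\end{equation}
The Alexander gradings of $x$, $y$, $a$ and $d$ are $(\frac12,\frac12)$, $(-\frac12,-\frac12)$, $(\frac12,-\frac12)$ and $(-\frac12,\frac12)$, respectively.

This complex is a free resolution of $M_{\Hopf}$. In the notation of Equation~\eqref{eq:monomials},
\[
x=T_1^{1/2}T_2^{1/2}\qquad\text{and}\qquad y=qT_1^{-1/2}T_2^{-1/2}.
\]
As a module over $\bF[U_1,V_1]$, the homology $M_{\Hopf}$ is free, with basis $V_2^ix$ and $U_2^iy$ for $i\ge0$.

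\subsection{Connected sums along a meridian}

The complex of a connected sum of links is the tensor product of the two complexes over the ring $\bF[U,V]$ of the common component. See \cite[Section~11]{OSLinks} and \cite[Section~12]{ZemBordered}.

Suppose that $L_1,\dots,L_\ell$ are links with distinguished components $k_i\subset L_i$. Write $L_i^+$ for the connected sum of $L_i$ with the Hopf link along $k_i$. This is $L_i$ together with a positive meridian $c$ of $k_i$. We define
\[
\Sigma(L_1,\dots,L_\ell)=L_1^+\#\cdots\# L_\ell^+,
\]
where all of the sums are taken along $c$. We write $\eta_i$ for the unit vector in the $k_i$ direction.

\begin{prop}\label{prop:sum}
Suppose that $L_1,\dots,L_\ell$ are L-space links, and let $\Sigma=\Sigma(L_1,\dots,L_\ell)$.
\begin{enumerate}
\item\label{sum-1} $\Sigma$ is an L-space link. If $s^i$ denotes the coordinates of $L_i$ and $u$ the coordinate of $c$, then
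\[
H_\Sigma(s^1,\dots,s^\ell,u)=\sum_{i=1}^\ell H_{L_i}(s^i+\tfrac12\eta_i)+\max\Big(\sum_{i=1}^\ell\delta_i,\ \frac{\ell}{2}-u\Big),
\]
where $\delta_i=H_{L_i}(s^i-\frac12\eta_i)-H_{L_i}(s^i+\frac12\eta_i)$.
\item\label{sum-2} If $G_i$ is a free resolution of $M_{L_i}$, then $\bigotimes_i \big(G_i\otimes\cC(\Hopf)\big)$ is a free resolution of $M_\Sigma$. In particular, if each $L_i$ is formal, then so is $\Sigma$.
\item\label{sum-3} If $L_1^+$ is formal, then so is $L_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D_i$ be either $\cC(L_i)$ or $G_i$. Since $M_{\Hopf}$ is free over the variables of $k_i$, the homology of $D_i\otimes\cC(\Hopf)$ is $N_i=M_{L_i}\otimes M_{\Hopf}$. Since the basis of $M_{\Hopf}$ consists of monomials, $N_i$ is the span of the products of a monomial of $M_{L_i}$ and a monomial of $M_{\Hopf}$.

Consider the summand of $N_i$ in which the components of $L_i$ have Alexander grading $s^i$. Put $\beta_i=H_{L_i}(s^i+\frac12\eta_i)$. We omit the factor $T^{s^i}$ from the notation. Over $\bF[U_c,V_c]$, the summand is generated by one multiple of $x$ and one multiple of $y$, namely
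\[
q^{\beta_i+\delta_i}T_c^{1/2}\qquad\text{and}\qquad q^{\beta_i+1}T_c^{-1/2}.
\]
By Equation~\eqref{eq:steps}, $\delta_i$ is $0$ or $1$. If $\delta_i=0$, then the second generator is $U_c$ times the first. If $\delta_i=1$, then the first is $V_c$ times the second. In both cases the summand is free of rank one, generated by
\[
q^{\beta_i}U_c^{\delta_i}T_c^{1/2}.
\]

Hence $N_i$ is free over $\bF[U_c,V_c]$, and the homology of $\bigotimes_i\big(D_i\otimes\cC(\Hopf)\big)$ is $\bigotimes_iN_i$. For fixed $s^1,\dots,s^\ell$, this module is freely generated over $\bF[U_c,V_c]$ by $q^{\beta}U_c^{\delta}T_c^{\ell/2}$, where $\beta=\sum\beta_i$ and $\delta=\sum\delta_i$. It has no $\bF[q]$-torsion. The least power of $q$ which occurs in grading $u$ is $\beta+\max(\delta,\ell/2-u)$. Taking $D_i=\cC(L_i)$ proves~\eqref{sum-1}.

Now take $D_i=G_i$. The tensor product has a homological grading, and its homology lies in homological degree zero. This proves~\eqref{sum-2}.

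For~\eqref{sum-3}, the map $z\mapsto z\otimes x$ is a quasi-isomorphism from $\cC(L_1)$ to the summand of $\cC(L_1^+)$ with $A_c=\frac12$. We compose it with the restriction of a quasi-isomorphism $\cC(L_1^+)\to M_{L_1^+}$ to this summand.
\end{proof}

\subsection{Dehn fillings}

Let $L=L'\cup J$ be a link in $S^3$, where $J=J_1\cup\dots\cup J_k$. Assume that each component of $L'$ has linking number zero with each component of $J$. Write $R'$ for the polynomial ring of $L'$.

Fix an integral framing on $J$ whose linking matrix $\Lambda$ is non-singular, and put $Y=S^3_\Lambda(J)$. The $\Spin^c$ structures on $Y$ are indexed by $\bH(J)/\Lambda\Z^k$. Write $\frs_t$ for the one indexed by $t\in\bH(J)$.

For $\veps\in\{0,1\}^k$, let $C^\veps$ be obtained from $\cC(L)$ by inverting the $V$ variable of each $J_j$ with $\veps_j=1$. Let $C^\veps_s\subset C^\veps$ be the summand in which the components of $J$ have Alexander grading $s\in\bH(J)$. This is a finitely generated free complex over $R'[q_1,\dots,q_k]$, where $q_j$ now refers to $J_j$. Write $\mathbf{C}^\veps_s$ for its completion to power series coefficients. We abbreviate $\cC(L)_s=C^0_s$.

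Filling the tori around $J$ corresponds to tensoring Zemke's module for $L$ with $k$ solid torus modules. We state the outcome in terms of the underlying hypercube.

\begin{thm}[{\cite{MO}, \cite[Sections~6 and~8]{ZemBordered}, \cite[Section~1.4]{ZemGeneral}}]\label{thm:surgery}
The completion of $\cC(Y,L',\frs_t)$ is homotopy equivalent over $R'$, compatibly with relative gradings, to a complex
\[
\bX_t=\prod_{s\in t+\Lambda\Z^k}\ \bigoplus_{\veps\in\{0,1\}^k}\mathbf{C}^\veps_s.
\]
The differential is a sum of maps $\Phi^{N}$, indexed by oriented sublinks $N\subset J$, with the following properties:
\begin{enumerate}
\item $\Phi^N$ changes $\veps_j$ from $0$ to $1$ for each $J_j\subset N$. It adds to $s$ the columns of $\Lambda$ which correspond to the negatively oriented components of $N$.
\item $\Phi^\emptyset$ is the differential of $C^\veps$.
\item $\Phi^{+J_j}$ is the localization map at the $V$ variable of $J_j$.
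\item $\Phi^{-J_j}$ is the localization map at the $U$ variable of $J_j$, followed by a homotopy equivalence.
\end{enumerate}
\end{thm}

We need a criterion for $\bX_t$ to reduce to a single summand. The argument is a version of the truncation procedure of \cite{OSInteger} and \cite[Section~10]{MO}.

\begin{prop}\label{prop:truncate}
Suppose that $b_1,\dots,b_k$ are positive, and that $\HFLh(L)$ is supported in gradings where the coordinate of each $J_j$ has absolute value at most $b_j$. Suppose also that
\begin{equation}\label{eq:dominant}
\Lambda_{jj}-\sum_{i\ne j}|\Lambda_{ji}|\ge b_j+|t_j|\qquad\text{for all } j.
\end{equation}
Then $\cC(Y,L',\frs_t)\simeq\cC(L)_t$ as relatively graded complexes over $R'$.
\end{prop}

\begin{proof}
Use a model of $\cC(L)$ which is generated by $\HFLh(L)$. In gradings $s_j\ge b_j$, localizing at the $V$ variable of $J_j$ adds no new elements. The same holds for the $U$ variable when $s_j\le -b_j$. Hence $\Phi^{+J_j}$ is a quasi-isomorphism when $s_j\ge b_j$, and $\Phi^{-J_j}$ is a quasi-isomorphism when $s_j\le-b_j$.

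If $s=t+\Lambda n$, we associate to $\mathbf{C}^\veps_s$ the cube $I_1\times\dots\times I_k\subset\R^k$, where
\[
I_i=\begin{cases}\{n_i\}&\text{if }\veps_i=0,\\ [n_i-1,n_i]&\text{if }\veps_i=1.\end{cases}
\]
The differential maps the summand of a cube into the summands of the cubes which contain it.

Each cube has a unique vertex $\nu\in\Z^k$ farthest from the origin. We filter $\bX_t$ by the subcomplexes $\bX^{\ge m}$, formed by the cubes with $\sum_i|\nu_i|\ge m$. The associated graded complex has one summand for each $\nu$. This summand is a finite hypercube, formed by the cubes for which each $I_i$ is either $\{\nu_i\}$ or, when $\nu_i\ne0$, the unit interval from $\nu_i$ towards $0$. The summand for $\nu=0$ is $\mathbf{C}^0_t$.

Suppose that $\nu\neq0$, and choose $j$ so that $|\nu_j|$ is maximal. Consider a cube in the summand for $\nu$ which has $I_j=\{\nu_j\}$. It has $n_j=\nu_j$, and $|n_i|\le|\nu_j|$ for all $i$. If $\nu_j>0$, then Equation~\eqref{eq:dominant} gives
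\[
s_j\ge t_j+\nu_j\Big(\Lambda_{jj}-\sum_{i\ne j}|\Lambda_{ji}|\Big)\ge b_j,
\]
and the edge in the $j$-th direction is $\Phi^{+J_j}$. If $\nu_j<0$, then similarly $s_j\le-b_j$, and this edge is $\Phi^{-J_j}$. Thus all edges in the $j$-th direction are quasi-isomorphisms, and the summand is acyclic.

It follows that $\bX^{\ge1}/\bX^{\ge m}$ is acyclic for every $m$. The complex $\bX^{\ge1}$ is the inverse limit of these quotients under surjective maps, so it is also acyclic. Hence the projection $\bX_t\to\mathbf{C}^0_t$ is a quasi-isomorphism.

Finally, $\cC(Y,L',\frs_t)$ and $\cC(L)_t$ are finite-dimensional in each grading, so each is the span of the homogeneous elements of its completion. They are therefore quasi-isomorphic free complexes over $R'$.
\end{proof}

\section{The Borromean rings}

In this section, we compare $\cC(B)$ with a free resolution of its homology, and we prove Theorem~\ref{thm:GN}.

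\subsection{A dimension count}

\begin{prop}\label{prop:count}
We have $\dim\HFLh(B)=64$ and $\dim\Tor^{R_3}(M_B,\bF)=66$. In particular, $B$ is not formal.
\end{prop}

\begin{proof}
The link $B$ is alternating and non-split. By \cite[Theorem~1.3]{OSLinks}, the dimension of $\HFLh(B)$ in Alexander grading $s$ is the absolute value of the coefficient of $t^s$ in
\[
\Delta_B\cdot\prod_{i=1}^3(t_i^{1/2}-t_i^{-1/2})=\pm\prod_{i=1}^3(t_i-2+t_i^{-1}).
\]
The total dimension is $4^3=64$.

By Example~\ref{ex:H}, there is an exact sequence
\[
0\to M_B\to\cO_3\to\bF\to0.
\]
Grade $R_3$ by polynomial degree. The module $\bF$ is resolved by the Koszul complex on the six variables. Hence $\Tor_i(\bF,\bF)$ has dimension $\binom6i$ and lies in degree $i$. The module $\cO_3$ is resolved by the Koszul complex on two quadrics. Hence $\Tor_i(\cO_3,\bF)$ has dimension $\binom2i$ and lies in degree $2i$.

The map $\Tor_i(\cO_3,\bF)\to\Tor_i(\bF,\bF)$ preserves degree, so it vanishes for $i>0$. It is an isomorphism for $i=0$. The long exact sequence gives
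\[
\dim\Tor(M_B,\bF)=(4-1)+(64-1)=66.
\]
The last claim follows from Equation~\eqref{eq:formal-Tor}.
\end{proof}

\begin{rem}
The discrepancy can be made as large as we like. Let $\Sigma=\Sigma(B,\dots,B)$, with $\ell$ copies of $B$. By Proposition~\ref{prop:sum}, this is an L-space link with $\dim\HFLh(\Sigma)=(4\cdot64)^\ell$ and $\dim\Tor(M_\Sigma,\bF)=(4\cdot66)^\ell$.
\end{rem}

\subsection{The spectral sequence}

Let $L$ be an L-space link with $n$ components. The group $\HFLm(L)$ is the homology of the Koszul complex of $V_1,\dots,V_n$ acting on $\cC(L)$. In Alexander grading $s$, this Koszul complex is the iterated mapping cone of the inclusions between the summands of $\cC(L)$ in gradings $s-\sum_{i\in I}e_i$, for $I\subset\{1,\dots,n\}$.

Filtering by $|I|$ gives the spectral sequence of \cite{GN}. Its $E^1$ page is the Koszul complex of $V_1,\dots,V_n$ acting on $M_L$, so
\begin{equation}\label{eq:E2}
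E^2=\Tor^{R_n}\big(M_L,\,R_n/(V_1,\dots,V_n)\big).
\end{equation}
The spectral sequence splits over Alexander gradings.

\begin{proof}[Proof of Theorem~\ref{thm:GN}]
The link $L$ is an L-space link by three applications of Proposition~\ref{prop:sum} with $\ell=1$. If $D$ is a free complex over $R_3$, let $D^+$ be the complex over $R_6$ obtained by tensoring one copy of $\cC(\Hopf)$ into each pair of variables. Then $\cC(L)\simeq\cC(B)^+$. Furthermore, if $G$ is a free resolution of $M_B$, then $G^+$ is a free resolution of $M_L$.

Set $V_1=V_2=0$ in Equation~\eqref{eq:Hopf}. The summand with $A_2=\frac12$ is then freely generated over $\bF[U_1]$ by $d$ and $x$, with $\partial d=U_1x$.

Now set all six $V$ variables to zero in $D^+$, and take the summand in which the three meridians have Alexander grading $\frac12$. By the previous paragraph, we obtain the Koszul complex of $U_1,U_2,U_3$ acting on $D/(V_1,V_2,V_3)$. This is quasi-isomorphic to $D\otimes_{R_3}\bF$.

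Taking $D=G$ and using Equation~\eqref{eq:E2}, we see that this summand of $E^2$ is $\Tor^{R_3}(M_B,\bF)$. Taking $D=\cC(B)$, we see that the same summand of $\HFLm(L)$ is $\HFLh(B)$. By Proposition~\ref{prop:count}, their dimensions are $66$ and $64$. Hence some differential on or after the $E^2$ page is non-zero.
\end{proof}

\section{Cables of the Borromean rings}

In this section, we prove Theorem~\ref{thm:main}.

\subsection{An obstruction to formality}

Formality gives a map from $\cC(L)$ to the complex of a split link. We dualize this map, and then fill all but one of the boundary tori.

\begin{prop}\label{prop:obstruction}
Let $L=K\cup J$ be an L-space link with vanishing linking numbers, where $K$ is a knot and $J=J_1\cup\dots\cup J_k$ is an unlink. Suppose that $\HFLh(L)$ is supported in gradings where the coordinate of each $J_j$ has absolute value at most $1$. Let $K'\subset S^3$ be the image of $K$ after $-1$ surgery on each $J_j$. If $L$ is formal, then $\tau(K')\ge\tau(K)$.
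\end{prop}

\begin{proof}
Give $K$ the index $0$, and write $R$ for the polynomial ring of $L$. Let
\[
F=\cC(K)\otimes_{\bF[U_0,V_0]}\mathcal{Q},
\]
where $\mathcal{Q}$ is the Koszul complex over $R$ on the elements $q_0+q_j$, for $1\le j\le k$.

The complex $\mathcal{Q}$ resolves $\cO_{k+1}$, which is free over $\bF[U_0,V_0]$. Also $K$ is an L-space knot, so $\cC(K)$ resolves $M_K$. Hence $F$ is a free resolution of the module $M'$ which is defined by Equation~\eqref{eq:monomials} and the function
\[
H'(s)=H_K(s_0)+\sum_{j=1}^ks_j^-.
\]

Applying Equation~\eqref{eq:lower} to $J_1,\dots,J_k$ in turn gives $H_L\ge H'$. Thus $M_L\subset M'$. Since $J$ is an unlink, Equation~\eqref{eq:limits} shows that
\[
H_L(s)=s_0^-+\sum_{j=1}^ks_j^-=H'(s)
\]
whenever $|s_0|$ is large. Hence the inclusion $M_L\subset M'$ becomes an isomorphism after inverting either $U_0$ or $V_0$.

Suppose that $L$ is formal. We lift the composition $\cC(L)\to M_L\subset M'$ through $F\to M'$, and obtain a graded $R$-linear chain map $f\colon\cC(L)\to F$. It becomes a homotopy equivalence after inverting either $U_0$ or $V_0$. The same is true of the dual map $f^\vee$. We restrict $f^\vee$ to the summands in which all components of $J$ have Alexander grading zero:
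\[
(f^\vee)_0\colon (F^\vee)_0\to(\cC(L)^\vee)_0.
\]

We now identify both sides as relatively graded complexes over $\bF[U_0,V_0]$. The complex $\mathcal{Q}$ is self-dual up to a shift of $\gr$, and the relevant summand of $\cO_{k+1}$ is $\bF[U_0,V_0]$. Therefore
\[
(F^\vee)_0\simeq\cC(K)^\vee\simeq\cC(mK).
\]
Next, $+1$ surgery on each component of $mJ$ turns $mK$ into $mK'$. We apply Proposition~\ref{prop:truncate} to $mL$, with $\Lambda$ the identity matrix, $b_j=1$ and $t=0$. This gives
\[
(\cC(L)^\vee)_0\simeq\cC(mL)_0\simeq\cC(mK').
\]

We obtain a homogeneous map $\cC(mK)\to\cC(mK')$ which satisfies the hypotheses of Lemma~\ref{lem:tau}. Hence $\tau(mK')\le\tau(mK)$, which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We recall Hom's cabling formula \cite[Theorems~1 and~2]{Hom}. Suppose that $p\ge2$ and $r\ge1$ are coprime. Then
\begin{equation}\label{eq:Hom}
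\tau(K_{p,r})=\begin{cases}
p\,\tau(K)+\frac12(p-1)(r-1)&\text{if }\veps(K)\in\{0,1\},\\[2pt]
p\,\tau(K)+\frac12(p-1)(r+1)&\text{if }\veps(K)=-1,
\end{cases}
\end{equation}
where $\veps$ is Hom's invariant. If $\veps(K)=-1$, then $\veps(K_{p,r})=-1$. If $\veps(K)\in\{0,1\}$, then $\veps(K_{p,r})\in\{0,1\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $B=K_0\cup J_1\cup J_2$. Let $P$ be a composition of cabling patterns as in the statement, and suppose that $L=P(K_0)\cup J_1\cup J_2$ is an L-space link. We allow $P$ to be the identity pattern. The linking numbers of $L$ vanish, and $J_1\cup J_2$ is an unlink. The triple linking number is non-zero, so $L$ is not split.

Each $J_j$ bounds a genus one surface which is disjoint from the other two components of $B$. This surface is also disjoint from the other two components of $L$. Ozsv\'ath and Szab\'o \cite[Theorem~1.1]{OSNorm} show that the largest value of $2|s_j|$ on the support of $\HFLh(L)$ is one more than the Thurston norm of the class of this surface. Hence $|s_j|\le1$ on the support.

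Surgery with framing $-1$ on $J_1$ and $J_2$ turns $K_0$ into the left-handed trefoil $Z$. It preserves the Seifert framing, since the linking numbers vanish. In the notation of Proposition~\ref{prop:obstruction}, we therefore have $K=P(K_0)$ and $K'=P(Z)$.

We claim that
\[
\veps(P(K_0))\in\{0,1\},\qquad \veps(P(Z))=-1\qquad\text{and}\qquad\tau(P(Z))=\tau(P(K_0))-1.
\]
This holds for the identity pattern, since $K_0$ is unknotted. By Equation~\eqref{eq:Hom}, a further cabling takes the difference $-1$ to $-p+(p-1)=-1$, and the statements about $\veps$ persist. The claim follows by induction. Thus $\tau(K')<\tau(K)$, and Proposition~\ref{prop:obstruction} shows that $L$ is not formal. This proves the first part.

For the second part, we use Liu's result that cabling a component of an L-space link gives an L-space link whenever $r/p$ is sufficiently large \cite[Section~2]{Liu}. We obtain infinitely many 3-component L-space links which are not formal. They are distinguished by the torus knot $T_{p,r}$ which appears as a component. By parts~\eqref{sum-1} and~\eqref{sum-3} of Proposition~\ref{prop:sum}, adding a meridian to a non-formal L-space link gives another non-formal L-space link. Doing this $n-3$ times completes the proof.
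\end{proof}

\section{A formal link with the $H$-function of the Borromean rings}

In this section, we prove Theorem~\ref{thm:sameH}. Write the Whitehead link as $W=K\cup k$, and take $k$ to be the distinguished component. We consider the 7-component link
\[
\Sigma=\Sigma(W,W,W)=K_1\cup K_2\cup K_3\cup J,\qquad\text{where}\qquad J=k_1\cup k_2\cup k_3\cup c.
\]
The sublink $J$ consists of the unknot $c$ and three of its meridians. Each $K_i$ has linking number zero with every other component of $\Sigma$. We set
\[
t=(\tfrac12,\tfrac12,\tfrac12,-\tfrac12)\in\bH(J).
\]

\begin{lem}\label{lem:slice}
The link $\Sigma$ is a formal L-space link. For all $s\in\Z^3$, we have
\[
H_\Sigma(s,t)=H_B(s)+2.
\]
\end{lem}

\begin{proof}
The link $W$ is formal by \cite[Theorem~1.2]{CZZ}, so the first claim follows from Proposition~\ref{prop:sum}.

For the second claim, we use the formula in part~\eqref{sum-1} of that proposition, with $\ell=3$, $s^i=(s_i,\frac12)$ and $u=-\frac12$. By Example~\ref{ex:H}, we have $H_W(s_i,1)=s_i^-$. Also
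\[
\delta_i=H_W(s_i,0)-H_W(s_i,1)
\]
is $1$ if $s_i=0$, and is $0$ otherwise. Therefore
\[
H_\Sigma(s,t)=\sum_{i=1}^3s_i^-+\max\big(\#\{i:s_i=0\},\,2\big).
\]
The maximum is $3$ if $s=0$, and is $2$ otherwise. We conclude by comparing with Example~\ref{ex:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sameH}]
Give each component of $J$ the framing $N$. We choose $N$ large enough that Equation~\eqref{eq:dominant} holds for $t$, and that all surgeries on $\Sigma$ and on $J$ with framings at least $N$ are L-spaces. Put
\[
Y=S^3_\Lambda(J),\qquad L=K_1\cup K_2\cup K_3\subset Y\qquad\text{and}\qquad\frs=\frs_t.
\]
The manifold $Y$ is the boundary of a star-shaped plumbing, so it is a Seifert fibered L-space. The components of $L$ are null-homologous, and $L$ is an L-space link in $Y$ by our choice of $N$. By \cite[Appendix~A]{ZemBordered}, the exterior of $L$ is the union of a Seifert fibered piece and three Whitehead link exteriors.

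Proposition~\ref{prop:truncate} shows that $\cC(Y,L,\frs)\simeq\cC(\Sigma)_t$ over $R_3$. Since $\Sigma$ is formal, there is a graded quasi-isomorphism $\cC(\Sigma)\to M_\Sigma$. It restricts to an $R_3$-linear quasi-isomorphism from $\cC(\Sigma)_t$ to the corresponding summand of $M_\Sigma$. By Lemma~\ref{lem:slice} and Equation~\eqref{eq:monomials}, this summand is isomorphic to $M_B$, with its Maslov grading shifted.

Hence $\cC(Y,L,\frs)$ has homology $M_B$, and it is homotopy equivalent to a free resolution of $M_B$. It follows that
\[
\HFLh(Y,L,\frs)\cong\Tor^{R_3}(M_B,\bF).
\]
By Proposition~\ref{prop:count}, this group has dimension $66$, while $\HFLh(B)$ has dimension $64$.
\end{proof}

\end{document}
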